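\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Approximation and equidistribution of phase shifts]{Approximation and equidistribution of phase shifts: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_h$ be the scattering matrix of $h^2\Delta+V-E$ on $\RR^d$, with $V$ smooth, compactly supported, central and nontrapping. Datchev, Gell-Redman, Hassell and Humphries used Fourier integral operators to approximate the eigenvalues of $S_h$ to within $O(h)$, and deduced that they equidistribute on the unit circle. We prove both theorems by differentiating the phase shift along a deformation and integrating by parts. No microlocal analysis or turning point theory is used. The error bound becomes uniform in every dimension, and the condition on the scattering angle is weakened.

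The original nontrapping condition, as worded, also admits a potential well hidden behind a barrier. We show that the approximation is then false for some arbitrarily small $h$, and that both theorems hold outside an exponentially thin set of $h$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the two main theorems of Datchev, Gell-Redman, Hassell and Humphries \cite{DGHH} on semiclassical phase shifts. These concern the operator
\[
H_{V,h}=h^2\Delta+V-E
\]
on $\RR^d$, $d\ge2$, where $\Delta\ge 0$ is the Laplacian, $h>0$ is small, and $V\not\equiv0$ is a real function in $C_c^\infty(\RR^d)$ that depends only on $r=|x|$. We take $E=1$ and return to general $E>0$ at the end of the introduction. Let $R$ be the radius of the smallest ball about the origin containing the support of $V$.

Any $q_{\mathrm{in}}\in C^\infty(\mathbb S^{d-1})$ determines exactly one solution of $H_{V,h}u=0$ with an expansion
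\begin{equation}\label{eq:Sdef}
u(r\omega)=r^{-(d-1)/2}\big(e^{-ir/h}q_{\mathrm{in}}(\omega)+e^{ir/h}q_{\mathrm{out}}(-\omega)\big)+O(r^{-(d+1)/2}),
\end{equation}
and the scattering matrix is the unitary operator $S_hq_{\mathrm{in}}=e^{i\pi(d-1)/2}q_{\mathrm{out}}$. It acts by a scalar $e^{i\beta_{l,h}}$ on the space of spherical harmonics of degree $l$, whose dimension we call $p_d(l)$. We write
\[
\alpha_l=\Big(l+\frac{d-2}{2}\Big)h .
\]

The hypotheses concern the bicharacteristics of $|\xi|^2+V-1$. Let $r_0$ be the least nonnegative number such that $V<1$ for $r>r_0$. The nontrapping condition has two parts:
\begin{gather}
\text{every bicharacteristic in $\{r\ge r_0\}$ escapes to infinity in both time directions,}\label{nt}\\
V\ge1\ \text{ for } r<r_0.\label{nowell}
\end{gather}
Both hold if $V$ is nontrapping at energy $1$ in the usual sense. If \eqref{nowell} fails we say that $V$ \emph{has a well}.

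A trajectory coming from infinity with angular momentum $\alpha>0$ and closest approach $r_m$ is deflected through the \emph{scattering angle}
\begin{equation}\label{eq:Sigma}
\Sigma(\alpha)=\pi-2\int_{r_m}^\infty\frac{\alpha\,dr}{r^2\sqrt{1-\alpha^2/r^2-V(r)}},
\end{equation}
which vanishes for $\alpha\ge R$. Put $G(\alpha)=-\int_\alpha^R\Sigma$. For equidistribution we also assume that
\begin{equation}\label{irr}
\{\alpha\in(0,R):\Sigma(\alpha)\in2\pi\mathbb Q\}\ \text{ has measure zero.}
\end{equation}

\begin{theorem}\label{thm:eig}
Assume \eqref{nt} and \eqref{nowell}. There is a constant $C=C(V,d)$ such that
\begin{equation}\label{eq:approx}
\big|e^{i\beta_{l,h}}-e^{iG(\alpha_l)/h}\big|\le Ch\qquad\text{whenever } 0\le lh\le R.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:main}
Assume \eqref{nt}, \eqref{nowell} and \eqref{irr}. Counted with multiplicity, the eigenvalues $e^{i\beta_{l,h}}$ with $lh\le R$ number $2(R/h)^{d-1}/(d-1)!+O(h^{2-d})$. If $N(\phi_0,\phi_1)$ of them have argument in $[\phi_0,\phi_1]$ modulo $2\pi$, then
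\begin{equation}\label{eq:equi}
\sup_{0\le\phi_0<\phi_1\le2\pi}\bigg|\frac{N(\phi_0,\phi_1)}{2(R/h)^{d-1}/(d-1)!}-\frac{\phi_1-\phi_0}{2\pi}\bigg|\to0\qquad\text{as } h\to0.
\end{equation}
\end{theorem}

\begin{remark}
In odd dimensions, \cite[Theorem 1.1]{DGHH} gives \eqref{eq:approx} only when $lh$ stays away from $0$ and from the set where $\Sigma\in\pi\ZZ$. No such restriction is needed here. In \cite[Theorem 1.2]{DGHH}, $\Sigma'$ is assumed to have finitely many zeros in $[0,R)$. Every level set of $\Sigma$ in $(0,R)$ is then finite, so \eqref{irr} holds.
\end{remark}

Condition \eqref{nowell} is not stated in \cite{DGHH}, although the proof there is built on \cite{HW}, which treats nontrapping operators. It cannot be dropped from Theorem \ref{thm:eig}, as part (i) of the next result shows.

\begin{theorem}\label{thm:well}
Assume \eqref{nt}, and suppose that $V$ has a well.
\begin{enumerate}
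\item[(i)] For every fixed $l$ there is a sequence $h\to0$ along which
$e^{i\beta_{l,h}}=-e^{iG(\alpha_l)/h}+O(h)$.
\item[(ii)] There is a set $\mathcal H$, with $|\mathcal H\cap(0,\tau)|=O(e^{-c/\tau})$ for some $c>0$, such that \eqref{eq:approx} holds for $h\notin\mathcal H$. Under \eqref{irr}, \eqref{eq:equi} holds as $h\to0$ outside $\mathcal H$.
\item[(iii)] Suppose that $1$ is not a critical value of $V$ in $\{r<r_0\}$, and that periodic orbits have Liouville measure zero in $\{|\xi|^2+V=1,\ r<r_0\}$. Under \eqref{irr}, \eqref{eq:equi} holds with no restriction on $h$.
\end{enumerate}
\end{theorem}

One case of the literal statement of \cite[Theorem 1.2]{DGHH} is therefore not settled here: a well that violates the assumptions of (iii), with $h\in\mathcal H$. We do not know whether \eqref{eq:equi} holds in that case. The argument of \cite{DGHH} does not reach it either, since it passes through \eqref{eq:approx}.

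Theorems \ref{thm:eig} and \ref{thm:main} are proved in Sections \ref{sec:dyn}--\ref{sec:equi}. The radial equation has the form $h^2f''+Qf=0$, and we never approximate its solution $f$. Instead we deform $Q$ until the phase shift is negligible. The derivative of the phase along the deformation is an integral of $f^2$, which Lemma \ref{lem:avg} evaluates by writing the integrand as an exact derivative plus $O(h^2)$. The multiplier that does this is smooth across the turning point, so no connection formula is needed. Equidistribution then takes one summation by parts. Section \ref{sec:well} treats wells and is not used elsewhere.

The approximation \eqref{eq:approx} without an error bound is the classical WKB formula \cite[Section 18.2]{Newton}. The bound in \cite{DGHH} comes from the description of $S_h$ as a Fourier integral operator by Alexandrova \cite{A} and Hassell--Wunsch \cite{HW}, followed by stationary phase. Equidistribution is then deduced from the Erd\H os--Tur\'an and van der Corput inequalities. Gell-Redman, Hassell and Zelditch \cite{GHZ} proved equidistribution away from $1$ for noncentral nontrapping potentials, using a trace formula for the same Fourier integral operator. Our \eqref{irr} is the analogue of their condition on periodic points.

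Ingremeau \cite{I} extended that result under hypotheses which allow trapping, including wells. His proof quotes \cite{A}, where a polynomial bound on the cut-off resolvent is assumed. That bound is not among our hypotheses, so we do not appeal to \cite{I} for the case left open above. The effect of a well on the spectrum of the scattering matrix was analysed by Nakamura and Pushnitski \cite{NP}. Parts (i) and (ii) of Theorem \ref{thm:well} are elementary radial counterparts of their results, with $h$ varying in place of $E$.

The usual ODE route to such estimates is comparison with Airy or Bessel functions \cite{Olver}. See Costin, Donninger, Schlag and Tanveer \cite{CDST} for a related double limit, and \cite[Remark 3.3]{DGHH} for the difficulties in the present problem. The tools we use instead are old. The substitution $r=e^t$ is Langer's \cite{L}. Formula \eqref{eq:HF} is the Hellmann--Feynman formula for phase shifts; compare \cite{De}. Identity \eqref{eq:mult} is a hypervirial identity \cite{Hi}, used here as in a Morawetz estimate. The two have long been combined in perturbation theory \cite{SD}. The summation by parts is that of the Kusmin--Landau inequality \cite{GK}. What we add is the choice of multiplier and deformations that turns these identities into a uniform error bound.

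\medskip
\noindent\textbf{Reduction to $E=1$.} Dividing $H_{V,h}$ by $E$ replaces $(h,V)$ by $(h/\sqrt E,V/E)$ and changes neither the scattering matrix nor $R$. Thus Theorem \ref{thm:main} holds at energy $E$ with $R\sqrt E/h$ in place of $R/h$.

\section{Dynamics}\label{sec:dyn}

From now on we assume \eqref{nt}. We put $r=e^t$, use primes for $d/dt=r\,d/dr$, and set
\[
W=r^2(1-V).
\]
Suppose that $W'$ vanished at a positive radius $r\ge r_0$. There $W\ge0$, and the radial momentum $\rho$ obeys $\dot\rho=-V_r+2\alpha^2/r^3$, which is zero when $\alpha^2=W$. So there would be a bicharacteristic with $\rho\equiv0$, contrary to \eqref{nt}. Hence $W'>0$ at all such radii. There are two cases.

\smallskip
\noindent\emph{Case A: $r_0>0$.} Here $W(r_0)=0$. Fix $r_1\in(0,r_0)$ so that $W'>0$ for $r\ge r_1$ and $w_1:=W(r_1)\in(-1,0)$. Put $t_1=\log r_1$.

\smallskip
\noindent\emph{Case B: $r_0=0$.} Here $V(0)<1$, since otherwise the origin is an equilibrium of energy $1$. A smooth even function of $r$ is a smooth function of $r^2$ \cite{Wh}. So $W$ is a smooth function of $r^2\in[0,\infty)$, with strictly positive derivative. The same holds for
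\[
W_s=r^2(1-sV)=(1-s)r^2+sW,\qquad 0\le s\le1.
\]
Put $t_1=-\infty$ and $w_1=0$.

\smallskip
In both cases $W$ maps $(t_1,\infty)$ diffeomorphically onto $(w_1,\infty)$, and $W'=\lambda(W)$, where $\lambda$ is smooth on $[w_1,\infty)$ and $\lambda(w)=2w$ for $w\ge R^2$. In particular
\begin{equation}\label{eq:lambda}
|\lambda^{(j)}(w)|\le C(2+w)^{1-j},\qquad 0\le j\le 3.
\end{equation}
In Case A we have $\lambda\ge c>0$. In Case B we have $\lambda(w)\ge cw$, and \eqref{eq:lambda} holds for $W_s$ uniformly in $s$.

Integrals in $t$ are taken over $(t_1,\infty)$, and $x_+^{\pm1/2}$ means $0$ when $x\le0$. The substitution $W=\alpha^2+\xi^2$ gives
\begin{equation}\label{eq:subst}
\frac12\int m(W)W'\,(W-\alpha^2)_+^{-1/2}\,dt=\int_0^\infty m(\alpha^2+\xi^2)\,d\xi .
\end{equation}
Thus \eqref{eq:Sigma} becomes
\begin{equation}\label{eq:Sigma2}
\Sigma(\alpha)=\pi-2\alpha\int(W-\alpha^2)_+^{-1/2}\,dt=\pi-4\alpha\int_0^\infty\frac{d\xi}{\lambda(\alpha^2+\xi^2)},
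\end{equation}
so $\Sigma$ is smooth and bounded on $(0,\infty)$. In Case B we may write $\pi=2\alpha\int(r^2-\alpha^2)_+^{-1/2}dt$ in \eqref{eq:Sigma2}. The two integrands cancel for $r\ge R$, and $W\le R^2$ for $r\le R$. Integrating in $\alpha$ therefore gives
\begin{equation}\label{eq:G}
G(\alpha)=2\int\Big((W-\alpha^2)_+^{1/2}-(r^2-\alpha^2)_+^{1/2}\Big)\,dt\qquad\text{(Case B).}
\end{equation}

\section{Asymptotics for the eigenvalues of $S_h$}\label{sec:eig}

Let $Y$ be a spherical harmonic of degree $l$. The function $u=r^{-(d-2)/2}f\,Y$ solves $H_{V,h}u=0$ for $r>0$ exactly when
\begin{equation}\label{eq:ode}
h^2f''+Qf=0,\qquad Q=W-\alpha^2,
\end{equation}
with $\alpha=\alpha_l$. We study real solutions of \eqref{eq:ode} for all $\alpha\in[0,2R]$, and write $\nu=\alpha/h$. Throughout, $h$ is small, and constants are independent of $h$ and $\alpha$ unless we say otherwise.

For $r\ge R$, \eqref{eq:ode} is Bessel's equation. Every nonzero solution is therefore a positive multiple of a \emph{normalized} one, meaning that
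\[
f=(\pi/2h)^{1/2}\operatorname{Re}\big(e^{i\delta}H^{(1)}_\nu(r/h)\big),\qquad r\ge R,
\]
for some real $\delta$, its \emph{phase shift}. Put $\theta=\delta-\pi\nu/2-\pi/4$. As $r\to\infty$ with $h$ fixed, we have, uniformly for bounded $\nu$ \cite[Section 9.2]{AS},
\begin{equation}\label{eq:asym}
f=r^{-1/2}\big(\cos(r/h+\theta)+O(r^{-1})\big),\qquad hf'=-r^{1/2}\big(\sin(r/h+\theta)+O(r^{-1})\big).
\end{equation}
For normalized solutions $f$ and $\tilde f$ of two such equations, it follows that
\begin{equation}\label{eq:wr}
h^2(f'\tilde f-f\tilde f')'=(\tilde Q-Q)f\tilde f,\qquad \lim_{r\to\infty}h^2(f'\tilde f-f\tilde f')=h\sin(\tilde\theta-\theta).
\end{equation}

The \emph{regular} solution, unique up to a factor, is $f=r^\nu\varphi(r)$ with $\varphi$ smooth on $[0,\infty)$ and $\varphi(0)\ne0$. For $\alpha=\alpha_l$ it gives a solution $u$ on all of $\RR^d$. Comparing \eqref{eq:asym} with \eqref{eq:Sdef}, and using $Y(-\omega)=(-1)^lY(\omega)$, we get
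\begin{equation}\label{eq:beta}
e^{i\beta_{l,h}}=e^{i\pi(d-1)/2}(-1)^le^{2i\theta}=e^{2i\delta}.
\end{equation}
When $V=0$ the regular solution is a multiple of $J_\nu(r/h)$, and we may take $\delta=0$.

Call a normalized solution \emph{admissible} if $ff'\ge0$ at $t_1$ (in Case A), or if it is regular (in Case B). Since
\begin{equation}\label{eq:mono}
(h^2ff')'=h^2f'^2-Qf^2,
\end{equation}
the product $ff'$ is nondecreasing wherever $Q\le0$. We need one more fact about the forbidden region.

\begin{lemma}\label{lem:bar}
Suppose that $Q\le-\kappa^2<0$ on $J=[T,T+\epsilon]$, and that $ff'\ge0$ at $T$. Then
\[
|f(T)|+|f'(T)|\le Ce^{-c/h}\|f\|_{L^2(J)},
\]
where $C,c>0$ depend only on $\kappa$ and $\epsilon$.
\end{lemma}

\begin{proof}
We may assume that $f(T),f'(T)\ge0$. Then $f\ge0$ and $h^2f''\ge\kappa^2f$ on $J$, so
\[
f(T+\tau)\ge f(T)\cosh(\kappa\tau/h)+f'(T)(h/\kappa)\sinh(\kappa\tau/h).
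\]
Square and integrate over $\epsilon/2\le\tau\le\epsilon$.
\end{proof}

The next lemma is the main step. It compares averages against $f^2$ with the classical averages \eqref{eq:subst}.

\begin{lemma}\label{lem:avg}
Let $f$ be admissible. If $m\in C^3([w_1,\infty))$ and $|m^{(j)}(w)|\le M(2+w)^{-1-j}$ for $0\le j\le3$, then
\[
\int m(W)W'f^2\,dt=\int_0^\infty m(\alpha^2+\xi^2)\,d\xi+O(Mh^2).
\]
Moreover,
\[
I(f):=\int\frac{W'}{2+W}\,f^2\,dt\le2 .
\]
\end{lemma}

\begin{proof}
For any $C^3$ function $b$ of $t$, equation \eqref{eq:ode} gives
\begin{equation}\label{eq:mult}
\begin{gathered}
F'=\big(2Qb'+Q'b+\tfrac12h^2b'''\big)f^2,\qquad\text{where}\\
F=b\,(Qf^2+h^2f'^2)-h^2b'ff'+\tfrac12h^2b''f^2 .
\end{gathered}
\end{equation}
We take $b=a(W)$, with
\[
a(w)=\int_0^1m(w_u)\,du,\qquad w_u=(1-u^2)\alpha^2+u^2w .
\]
Then $2(w-\alpha^2)\p_wa+a=\int_0^1\p_u\big(u\,m(w_u)\big)\,du=m(w)$, so that
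\[
2Qb'+Q'b=m(W)W'.
\]

Since $2+w_u\ge\max\big(1,u^2(2+w)\big)$, differentiation under the integral sign gives
\begin{equation}\label{eq:symb}
(2+w)^j|a^{(j)}(w)|\le M\int_0^1\frac{du}{2+w_u}\le M,\qquad0\le j\le3,
\end{equation}
and the middle term tends to $0$ as $w\to\infty$. Now $d/dt=\lambda(w)\p_w$. By \eqref{eq:lambda} and \eqref{eq:symb}, therefore, $b'\to0$ as $t\to\infty$, and
\begin{equation}\label{eq:b}
|b|\le M,\qquad|b'|+|b''|+|b'''|\le CM\frac{W'}{2+W}\le CM.
\end{equation}

We integrate \eqref{eq:mult} over $(t_1,\infty)$. The integral $I(f)$ is finite by \eqref{eq:asym} and the form of the regular solution. By \eqref{eq:b}, the term containing $b'''$ contributes at most $CMh^2I(f)$.

As $t\to\infty$, \eqref{eq:asym} shows that $Qf^2+h^2f'^2\sim r\sim\sqrt Q$, that $ff'$ is bounded, and that $f\to0$. Since $\sqrt Q\,b=\int_0^{\sqrt Q}m(\alpha^2+\xi^2)\,d\xi$, we obtain
\[
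F(\infty)=\int_0^\infty m(\alpha^2+\xi^2)\,d\xi .
\]

At the other end, in Case B, $f$ is bounded while $f'$, $Qf^2$ and $b''$ tend to $0$, so $F(-\infty)=0$. In Case A there is a fixed interval $[t_1,t_1+\epsilon]$ on which $Q\le W\le w_1/2<0$ and $W'\ge c$. Lemma \ref{lem:bar} then gives
\[
|F(t_1)|\le CM\big(f(t_1)^2+f'(t_1)^2\big)\le CMh^2I(f).
\]

In both cases, then,
\[
\bigg|\int m(W)W'f^2\,dt-\int_0^\infty m(\alpha^2+\xi^2)\,d\xi\bigg|\le CMh^2I(f).
\]
The choice $m=(2+w)^{-1}$ gives $I(f)\le\pi/\sqrt8+Ch^2I(f)$. Hence $I(f)\le2$ for small $h$, and the lemma follows.
\end{proof}

In Case B the constants depend only on \eqref{eq:lambda}. So the lemma also applies to the free equation, and to $W_s$ uniformly in $s$.

\begin{proposition}\label{prop:phase}
The phase shift of every admissible solution satisfies $e^{2i\delta}=e^{iG(\alpha)/h}+O(h)$.
\end{proposition}

\begin{proof}
We embed the given solution $f$ in a continuous family of admissible solutions $f_s$ of $h^2f_s''+Q_sf_s=0$, with continuous phases $\delta_s$ and $\theta_s$.
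\begin{itemize}
\item In Case A we increase the angular momentum. Let $Q_s=W-s^2$ for $\alpha\le s\le2R$, and let the Cauchy data of $f_s$ at $t_1$ be a positive multiple of those of $f$.
\item In Case B we switch off the potential. Let $Q_s=W_s-\alpha^2$ for $0\le s\le1$, and let $f_s$ be regular, with $f_1=f$.
\end{itemize}
In either family, the Wronskian of two members vanishes at $t_1$. So \eqref{eq:wr} gives
\[
h\sin(\theta_\sigma-\theta_s)=\int(Q_\sigma-Q_s)f_sf_\sigma\,dt .
\]
Divide by $\sigma-s$ and let $\sigma\to s$. For fixed $h$, dominated convergence applies by \eqref{eq:asym} and the form of the regular solution, and we get
\begin{equation}\label{eq:HF}
h\,\p_s\theta_s=\int(\p_sQ_s)f_s^2\,dt .
\end{equation}

In Case A, $\p_sQ_s=m(W)W'$ with $m=-2s/\lambda$. In Case B, $\p_sQ_s=-r^2V=m(W_s)W_s'$, where
\[
m(W_s)=-\frac{V}{2\,dW_s/d(r^2)} .
\]
This $m$ is smooth in $(s,w)\in[0,1]\times[0,\infty)$ and vanishes for $w\ge R^2$. In both cases Lemma \ref{lem:avg} applies with $M$ independent of $s$. Together with \eqref{eq:subst}, it gives
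\begin{equation}\label{eq:key}
2h\,\p_s\theta_s=\int(\p_sQ_s)\,(Q_s)_+^{-1/2}\,dt+O(h^2).
\end{equation}
It remains to integrate in $s$.

\smallskip
\emph{Case A.} By \eqref{eq:Sigma2} the integral in \eqref{eq:key} equals $\Sigma(s)-\pi$. Since $\theta_s=\delta_s-\pi s/(2h)-\pi/4$, this says that $2h\,\p_s\delta_s=\Sigma(s)+O(h^2)$. Hence
\[
2\delta=2\delta_{2R}+G(\alpha)/h+O(h),
\]
and it suffices to show that $\sin\delta_{2R}=O(h)$.

Let $g$ be the regular solution for $V=0$ with angular momentum $2R$ and phase shift $0$. For $r\ge R$, the functions $g$ and $f_{2R}$ solve the same equation. By \eqref{eq:wr}, $\sin\delta_{2R}$ is thus the value of $h(g'f_{2R}-gf_{2R}')$ at $r=R$. By \eqref{eq:mono}, both $gg'$ and $f_{2R}f_{2R}'$ are nonnegative there. Apply Lemma \ref{lem:bar} on $R\le r\le3R/2$, where the bounds $I(g),I(f_{2R})\le2$ control the $L^2$ norms. This gives $\sin\delta_{2R}=O(e^{-c/h})$.

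\smallskip
\emph{Case B.} Here $\p_s\theta_s=\p_s\delta_s$ and $\delta_0\in\pi\ZZ$. We integrate \eqref{eq:key} over $0\le s\le1$ and do the $s$ integral first, which is allowed because the double integral converges absolutely by \eqref{eq:subst}. By \eqref{eq:G},
\[
2h(\delta-\delta_0)=2\int\Big((Q_1)_+^{1/2}-(Q_0)_+^{1/2}\Big)\,dt+O(h^2)=G(\alpha)+O(h^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
The left side of \eqref{eq:approx} is at most $2$, so we may assume that $h$ is small, and then $\alpha_l\le2R$. By \eqref{eq:beta} and Proposition \ref{prop:phase}, we need only check that the normalized regular solution is admissible. In Case B this is the definition. In Case A, \eqref{nowell} gives $Q\le0$ for $t\le t_1$. Since $ff'\to0$ as $t\to-\infty$, \eqref{eq:mono} gives $ff'\ge0$ at $t_1$.
\end{proof}

\section{Equidistribution}\label{sec:equi}

\begin{proof}[Proof of Theorem \ref{thm:main}]
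For $l\ge1$, the multiplicity $p_d(l)=\binom{l+d-1}{d-1}-\binom{l+d-3}{d-1}$ is a polynomial in $l$ with leading term $2l^{d-2}/(d-2)!$. Summing over $l\le R/h$ gives the stated number of eigenvalues.

By Weyl's criterion, it suffices to show that $h^{d-1}\sum_{lh\le R}p_d(l)e^{ij\beta_{l,h}}\to0$ for each integer $j\ne0$. Indeed, the normalized counting measures then converge weakly to the uniform measure, and the convergence is uniform over arcs because the limit has no atoms. Put
\[
z_l=e^{ijG(\alpha_l)/h},\qquad\psi(\alpha)=\alpha^{d-2}\mathbf 1_{[0,R]}(\alpha).
\]
By \eqref{eq:approx}, what we must prove is that $h\sum_l\psi(\alpha_l)z_l\to0$.

The open set $U=\{\alpha\in(0,R):e^{ij\Sigma(\alpha)}\ne1\}$ has full measure in $(0,R)$ by \eqref{irr}. Any $\phi\in C_c^\infty(U)$ can be written as $(e^{ij\Sigma}-1)\chi$ with $\chi\in C_c^\infty(U)$. For $\alpha_l$ in the support of $\chi$, Taylor's formula gives $z_{l+1}=e^{ij\Sigma(\alpha_l)}z_l+O(h)$. Hence
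\begin{align*}
h\sum_l\phi(\alpha_l)z_l&=h\sum_l\chi(\alpha_l)(z_{l+1}-z_l)+O(h)\\
&=h\sum_l\big(\chi(\alpha_l-h)-\chi(\alpha_l)\big)z_l+O(h)=O(h).
\end{align*}
The Riemann sums of $|\psi-\phi|$ converge to its integral, so
\[
\limsup_{h\to0}\Big|h\sum_l\psi(\alpha_l)z_l\Big|\le\|\psi-\phi\|_{L^1}.
\]
The right side can be made arbitrarily small by the choice of $\phi$.
\end{proof}

\begin{remark}\label{rem:robust}
Besides \eqref{nt} and \eqref{irr}, this proof needs only that \eqref{eq:approx} holds for all but $o(h^{1-d})$ of the eigenvalues, counted with multiplicity. It applies along any sequence $h\to0$ with that property.
\end{remark}

\section{Potentials with a well}\label{sec:well}

We now prove Theorem \ref{thm:well}. A well can occur only in Case A, and it lies in $\{r<r_1\}$. Conditions \eqref{nt} and \eqref{irr} involve only the region $r\ge r_0$, so a well can be added to any example with $r_0>0$. Proposition \ref{prop:phase} is still available, since its proof did not use \eqref{nowell}. What can fail is the admissibility of the regular solution.

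\begin{proof}[Proof of Theorem \ref{thm:well}(i)]
Fix $l$, and take $\alpha=\alpha_l$. The normalized solution $g$ with $g(t_1)=0<g'(t_1)$ is admissible, so its phase shift satisfies $e^{2i\delta_g}=e^{iG(\alpha_l)/h}+O(h)$. Let $\tilde g$ be the normalized solution with phase shift $\delta_g+\pi/2$. It is independent of $g$, so $\tilde g(t_1)\ne0$. Thus $\tilde\vartheta(h)=\arccot\big(\tilde g'(t_1)/\tilde g(t_1)\big)\in(0,\pi)$ is continuous in $h$.

Let $f$ be a regular solution that is positive near $r=0$. Its Pr\"ufer angle is the continuous branch of $\arg(f'+if)$ that tends to $\arccot\nu$ as $t\to-\infty$. This angle crosses a multiple of $\pi$, upwards, at each zero of $f$. Its value $\vartheta(h)$ at $t_1$ is continuous in $h$. The well contains an interval on which $Q\ge c>0$ for small $h$. By Sturm comparison, the number of zeros of $f$ in that interval tends to infinity as $h\to0$, and so $\vartheta(h)\to\infty$.

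By the intermediate value theorem, $\vartheta(h)-\tilde\vartheta(h)\in\pi\ZZ$ along a sequence $h\to0$. For these $h$ the regular solution is a multiple of $\tilde g$, and $e^{i\beta_{l,h}}=-e^{2i\delta_g}$.
\end{proof}

\begin{remark}
The failure is not confined to small $lh$, so it also affects the odd-dimensional part of \cite[Theorem 1.1]{DGHH}. Choose the well so that $\max_{r\le r_0}W=\alpha_*^2$, with $0<\alpha_*<R$ and $\Sigma(\alpha_*)\notin\pi\ZZ$. Fix a small $\epsilon>0$, take $l$ large, and decrease $h$ so that $\alpha_l$ runs from $\alpha_*+\epsilon$ to $\alpha_*-\epsilon$. At the start $\vartheta\le\pi/2$, by \eqref{eq:mono}, and at the end $\vartheta>2\pi$. The same change of sign therefore occurs in between.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:well}(ii) and (iii)]
Call $l\le R/h$ \emph{resonant} if its regular solution has $ff'<0$ at $t_1$, and let $n(h)$ be the sum of $p_d(l)$ over the resonant $l$. By Proposition \ref{prop:phase}, \eqref{eq:approx} holds for all other $l$. So we must bound $n(h)$.

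Fix $\epsilon>0$ with $W<0$ on $[t_1-2\epsilon,t_1]$, and let $l$ be resonant. By \eqref{eq:mono}, $ff'<0$ throughout this interval, and so both $f^2$ and $f'^2$ decrease there. Apply Lemma \ref{lem:bar} at $t_1-\epsilon$, with the direction of $t$ reversed. It shows that
\[
|f|+|f'|\le Ce^{-c/h}\|f\|_{L^2(t_1-2\epsilon,\,t_1-\epsilon)}\qquad\text{on }[t_1-\epsilon,t_1].
\]
Let $\chi$ be a smooth cutoff, equal to $1$ for $t\le t_1-\epsilon$ and supported in $t<t_1$. Then $v=\chi\, r^{-(d-2)/2}f\,Y$ belongs to $C_c^\infty(\{r<r_1\})$ and, after decreasing $c$, satisfies
\[
\|H_{V,h}v\|_{L^2}\le e^{-c/h}\|v\|_{L^2}.
\]
Orthogonal spherical harmonics give orthogonal $v$ and orthogonal $H_{V,h}v$, so this inequality holds on a space of dimension $n(h)$. Let $P_h$ be any self-adjoint operator that agrees with $h^2\Delta+V$ on $C_c^\infty(\{r<r_1\})$ and has discrete spectrum near $1$. By the spectral theorem,
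\begin{equation}\label{eq:count}
n(h)\le\#\big\{\text{eigenvalues of $P_h$ in }[1-e^{-c/h},1+e^{-c/h}]\big\}.
\end{equation}

For (ii), let $P_h$ be the Dirichlet realization on the ball $\{r<r_1\}$, with eigenvalues $E_j(h)$. Let $\mathcal H$ be the set of $h$ for which the right side of \eqref{eq:count} is nonzero. If $0<\mu_1\le\mu_2\le\cdots$ are the Dirichlet eigenvalues of the ball, the min-max principle gives
\[
E_j(h)\ge h^2\mu_j+\min V,\qquad E_j(\tilde h)-E_j(h)\ge\mu_1(\tilde h^2-h^2)\quad\text{for }\tilde h>h .
\]
On the interval $\tau/2\le h\le\tau$, the first inequality and Weyl's law show that only $O(\tau^{-d})$ indices $j$ contribute to $\mathcal H$. By the second, each contributes a set of measure $O(\tau^{-1}e^{-c/\tau})$. Summing over dyadic intervals and decreasing $c$ gives the bound on $\mathcal H$. For $h\notin\mathcal H$ we have $n(h)=0$, and (ii) follows by Remark \ref{rem:robust}.

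For (iii), take $P_h=h^2\Delta+\tilde V$ on $\RR^d$, where $\tilde V$ is smooth, equals $V$ for $r\le r_1$, exceeds $1$ for $r\ge r_1$, and is constant for large $r$. We use the two-term semiclassical Weyl law of Petkov and Robert \cite{PR}, see also \cite[Chapter 11]{DS}, in the following form. If $1$ is a regular value of $|\xi|^2+\tilde V$, and periodic orbits have Liouville measure zero on that energy surface, then for each $\eta>0$ the number of eigenvalues of $P_h$ in $[1-\eta h,1+\eta h]$ is at most $(C\eta+o(1))h^{1-d}$, with $C$ independent of $\eta$. The assumptions of (iii) are exactly these hypotheses. So \eqref{eq:count} gives $n(h)=o(h^{1-d})$, and Remark \ref{rem:robust} completes the proof.
\end{proof}

\end{document}
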